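\documentclass{elsarticle}
\usepackage{amssymb,latexsym,theorem}
\usepackage{amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[british]{babel}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{mth}{Main Result}
\newtheorem{theorem}{Theorem}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{The contextuality degree of binary polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The lines of the symplectic polar space $W(2n-1,2)$ correspond to the triples
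of commuting $n$--qubit Pauli observables whose product is $\pm I$. The
contextuality degree is the least number of these product relations violated
by an assignment of values $\pm1$ to the observables. We prove that the best
assignment satisfies a proportion $\frac12+(1+o(1))2^{-n/2}$ of the relations,
and we obtain equally sharp asymptotics for the elliptic and hyperbolic
quadrics. This determines asymptotically the optimal noncontextual bound in
Cabello's state--independent inequality. We also give explicit lower bounds on
the degree in every rank.
\end{abstract}
\begin{keyword}
Symplectic polar space \sep quadric \sep Pauli observable \sep
contextuality degree \sep coset weight \sep Kerdock set.

\MSC[2020] 51A50 \sep 81P13 \sep 94B05
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s:intro}
Multiplication of Pauli matrices attaches a sign to each line of a binary
symplectic or orthogonal polar space. This paper is about how well these signs
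can be imitated by products of signs attached to the points. We approach the
question from two sides. The spectrum of a signed sum of Pauli matrices limits
the quality of every imitation, while certain families of subsets of $\FF_2^m$
with distinct sums produce good ones. As the rank grows, the two estimates
agree, including the constant.

Subsection~\ref{s:pauli} fixes the dictionary between observables and polar
spaces. Subsection~\ref{s:degree} states the problem, reviews what is known
and recalls two theorems from coding theory. Our results and the plan of the
paper are in Subsection~\ref{s:main}.

\subsection{Pauli observables and polar spaces}\label{s:pauli}
Let $n\geq2$ and $N=2^n$. Endow $V_n:=\FF_2^n\times\FF_2^n$ with the quadratic
form $Q_0(a,b)=a\cdot b$ and with the symplectic form
$\langle u,v\rangle=Q_0(u+v)+Q_0(u)+Q_0(v)$. Denote by $X,Y,Z$ the usual Pauli
matrices. For $v=(a,b)\in V_n$, the \emph{Pauli observable} $\sigma_v$ is the
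Kronecker product whose $j$--th factor is $I$, $X$, $Z$ or $Y$ according as
$(a_j,b_j)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. Up to a fourth root of
unity depending only on $v$, it acts on the standard basis
$(e_x)_{x\in\FF_2^n}$ of $\CC^N$ by
\begin{equation}\label{e:action}
 e_x\mapsto(-1)^{b\cdot x}e_{x+a}.
\end{equation}
The $\sigma_v$ are Hermitian, square to $I$ and form a basis of the space of
$N\times N$ matrices. The product $\sigma_u\sigma_v$ is a scalar multiple of
$\sigma_{u+v}$; its trace is $N$ if $u=v$ and $0$ otherwise. Moreover,
\begin{equation}\label{e:rules}
 \sigma_u\sigma_v=(-1)^{\langle u,v\rangle}\sigma_v\sigma_u,\qquad
 \sigma_v^T=(-1)^{Q_0(v)}\sigma_v .
\end{equation}

The points of the symplectic polar space $W(2n-1,2)$ are the non--zero vectors
of $V_n$. Its lines are the triples $\ell=\{u,v,u+v\}$ of points with
$\langle u,v\rangle=0$; see~\cite{SP} for this model of the observables. The
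three observables on a line commute, so
\[ \sigma_u\sigma_v\sigma_{u+v}=s(\ell)I \]
for a \emph{sign} $s(\ell)\in\{1,-1\}$ which does not depend on their order.
We write $\cW_n$ for the set of all lines.

The quadratic forms polarising to $\langle\cdot,\cdot\rangle$ are
$Q_w(v)=Q_0(v)+\langle v,w\rangle$, with $w\in V_n$. The quadric $Q_w=0$ is
hyperbolic if $Q_0(w)=0$ and elliptic if $Q_0(w)=1$. Let $\cH_n$ be the set of
lines contained in the hyperbolic quadric $Q_0=0$ and, for $n\geq3$, let
$\cE_n$ be the set of lines contained in an elliptic quadric. These quadrics
have respectively $(N+2)(N-1)/2$ and $(N-2)(N+1)/2$ points, and
\begin{equation}\label{e:count}
\begin{split}
 |\cW_n|&=(N^2-1)(N^2-4)/12,\\
 |\cH_n|&=(N^2-4)(N-1)(N+4)/48,\\
 |\cE_n|&=(N^2-4)(N+1)(N-4)/48;
\end{split}
\end{equation}
see~\cite[Chapter 22]{HT}. By Lemma~\ref{l:inv} below, it is immaterial which
quadric of a given type is chosen.

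\subsection{Contextuality degree and codes}\label{s:degree}
A \emph{configuration} is a non--empty set $\Gamma\subseteq\cW_n$. An
\emph{assignment} is a function $f$ from the points to $\{1,-1\}$. Put
$f(\ell):=\prod_{v\in\ell}f(v)$, and say that $f$ \emph{violates} $\ell$ if
$f(\ell)\neq s(\ell)$. Following de Boutray, Holweck, Giorgetti, Masson and
Saniga~\cite{dB}, the \emph{contextuality degree} $d(\Gamma)$ is the least
number of lines of $\Gamma$ violated by an assignment. It is the minimum weight
of a coset of the binary code generated by the point--line incidence matrix of
$\Gamma$; see~\cite{dB,TLC}. It will be convenient to work with the \emph{bias}
\begin{equation}\label{e:bias}
 \beta(\Gamma):=1-\frac{2d(\Gamma)}{|\Gamma|}
 =\frac{1}{|\Gamma|}\max_f\sum_{\ell\in\Gamma}s(\ell)f(\ell).
\end{equation}

A configuration of positive degree gives a proof of the Kochen--Specker
theorem. The best known example is the square $\cH_2$ of Peres~\cite{Pe} and
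Mermin~\cite{Me}. The degree measures the strength of such a proof. Indeed, if
$\langle\ell\rangle$ is the mean of the product of the three outcomes measured
on $\ell$, then noncontextual hidden variable models obey
\begin{equation}\label{e:cabello}
 \sum_{\ell\in\Gamma}s(\ell)\langle\ell\rangle\leq|\Gamma|-2d(\Gamma),
\end{equation}
and this bound is optimal for them, whereas every quantum state gives the value
$|\Gamma|$.

Cabello~\cite{Ca} proposed the case $\Gamma=\cW_n$ as a test whose violation
grows exponentially with $n$. He evaluated the right--hand side from the number
of lines of negative sign, which is $90$ for $n=3$. That number is only an
upper bound on the degree: Muller, Saniga, Giorgetti, de Boutray and
Holweck~\cite{M1} found that $d(\cW_3)=63$, and the violated lines of an
optimal assignment form a split Cayley hexagon; see also~\cite{Sa}. Since an
upper bound on $d(\Gamma)$ cannot be substituted in \eqref{e:cabello}, any
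claim about the growth of the violation needs lower bounds.

The degrees of $\cW_n$, $\cH_n$ and $\cE_n$ have been studied by computer
in~\cite{dB,M1,M2}. Exact values are known in the smallest ranks, for instance
$d(\cW_2)=3$ and $d(\cE_3)=9$. Heuristic searches give upper bounds in the next
few, such as $d(\cE_4)\leq315$ and $d(\cW_4)\leq1575$. In $\cW_2$, $\cE_3$ and
$\cW_3$ exactly one fifth of the lines must be violated, and this proportion
persists as a lower bound in higher rank by averaging. We are not aware of any
earlier proof that a larger proportion is ever necessary, or of any
determination of the limiting proportion.

We shall use two results from coding theory. The first is due to Kabatyanskii
and Panchenko~\cite{KP}. The second is due to Kerdock~\cite{Ke}; see
also~\cite[Chapter 15]{MS}.

\begin{theorem}\label{t:KP}
The largest binary code of length $l$ and minimum distance at least $3$ has
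$(1-o(1))2^l/(l+1)$ words, as $l\to\infty$ through all integers.
\end{theorem}

\begin{theorem}\label{t:kerdock}
For every even $g\geq4$ there are $2^{g-1}$ quadratic forms on $\FF_2^g$ such
that the sum $R$ of any two distinct ones is non--degenerate. In particular,
$|\sum_z(-1)^{R(z)+b\cdot z}|=2^{g/2}$ for all $b\in\FF_2^g$.
\end{theorem}

\subsection{Organisation of the paper and main results}\label{s:main}
Section~\ref{s:bounds} expresses the sum in \eqref{e:bias} as the trace of the
cube of a Hermitian matrix. On an elliptic quadric all the eigenvalues of this
matrix have even multiplicity, and this leads to the following bound.

\begin{mth}\label{main1}
For every $n\geq3$,
\[ \beta(\cH_{n+1})\leq\beta(\cW_n)\leq\beta(\cE_n)\leq
   \frac{\sqrt{2^n+1}}{2^{n-1}+1}. \]
\end{mth}

For $n=3$ this gives the exact degrees of $\cE_3$ and $\cW_3$ as lower bounds.
For $n=4$ it gives $d(\cW_4)\geq1455$, where one fifth of the lines is $1071$.

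In Section~\ref{s:families} we construct families of subsets of $\FF_2^m$ whose
mutual sums are all distinct and fill almost the whole space. In
Section~\ref{s:kerdock} we combine them with Kerdock sets to obtain
assignments. These show that all three inequalities of Main Result~\ref{main1}
are asymptotically sharp.

\begin{mth}\label{main2}
We have
\[ \lim_{n\to\infty}2^{n/2}\beta(\cW_n)=
   \lim_{n\to\infty}2^{n/2}\beta(\cE_n)=2,\qquad
   \lim_{n\to\infty}2^{n/2}\beta(\cH_n)=2\sqrt2. \]
Equivalently,
\begin{enumerate}[(i)]
\item $d(\cW_n)=\frac1{24}2^{4n}-\left(\frac1{12}+o(1)\right)2^{7n/2}$;
\item $d(\cE_n)=\frac1{96}2^{4n}-\left(\frac1{48}+o(1)\right)2^{7n/2}$;
\item $d(\cH_n)=\frac1{96}2^{4n}-\left(\frac{\sqrt2}{48}+o(1)\right)2^{7n/2}$.
\end{enumerate}
\end{mth}

Thus the exponential violation predicted in~\cite{Ca} does occur, although at
a rate smaller than the count of negative lines suggests.

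\begin{mth}\label{main3}
For $\Gamma=\cW_n$, the optimal noncontextual bound in \eqref{e:cabello} is
$(\frac16+o(1))2^{7n/2}$. The quantum value exceeds it by a factor
$(\frac12+o(1))2^{n/2}$.
\end{mth}

Main Results~\ref{main2} and~\ref{main3} are asymptotic; we do not determine
the exact value of $d(\cW_n)$ for any $n\geq4$.

\section{Lower bounds on the degree}\label{s:bounds}
\subsection{General configurations}
The sign of a line is not preserved by the symplectic group, but the degree of
a configuration is. This is a familiar consequence of the action of the
Clifford group; we include a direct proof.

\begin{lemma}\label{l:inv}
If $\phi\in\Sp(V_n)$, then $d(\phi(\Gamma))=d(\Gamma)$ for every configuration
$\Gamma$.
\end{lemma}
\begin{proof}
Fix a basis $v_1,\ldots,v_{2n}$ of $V_n$. For $v=\sum c_jv_j$ put
\[ \pi_v=\sigma_{v_1}^{c_1}\cdots\sigma_{v_{2n}}^{c_{2n}},\qquad
   \pi'_v=\sigma_{\phi(v_1)}^{c_1}\cdots\sigma_{\phi(v_{2n})}^{c_{2n}}. \]
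The involutions $\sigma_{v_j}$ and $\sigma_{\phi(v_j)}$ obey the same
commutation rules. Hence $\pi_u\pi_v=\pm\pi_{u+v}$ and
$\pi'_u\pi'_v=\pm\pi'_{u+v}$, with the same sign. Write
$\sigma_v=\theta_v\pi_v$ with $\theta_v\in\CC$. Then $\theta_v\pi'_v$ is a
multiple of $\sigma_{\phi(v)}$ with square $I$, so it equals
$\epsilon(v)\sigma_{\phi(v)}$ for some $\epsilon(v)=\pm1$. Multiplying along a
line, we get $s(\ell)=\epsilon(\ell)s(\phi(\ell))$. Therefore an assignment $f$
violates $\phi(\ell)$ exactly when the assignment
$v\mapsto\epsilon(v)f(\phi(v))$ violates $\ell$.
\qed\end{proof}

\begin{lemma}\label{l:average}
Let $\Gamma'\subseteq\Gamma$ be configurations. Suppose that a subgroup $G$ of
$\Sp(V_n)$ preserves $\Gamma$ and is transitive on its lines. Then
$\beta(\Gamma)\leq\beta(\Gamma')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:inv}, an optimal assignment for $\Gamma$ violates at least
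$d(\Gamma')$ lines of $\phi(\Gamma')$ for each $\phi\in G$. Each line of
$\Gamma$ lies in $\phi(\Gamma')$ for exactly $|G||\Gamma'|/|\Gamma|$ elements
$\phi$. Summing over $G$ gives $d(\Gamma)/|\Gamma|\geq d(\Gamma')/|\Gamma'|$.
\qed\end{proof}

\begin{co}\label{c:chain}
For $n\geq3$ we have $\beta(\cH_{n+1})\leq\beta(\cW_n)\leq\beta(\cE_n)$.
\end{co}
\begin{proof}
By Witt's theorem, the symplectic group is transitive on $\cW_n$ and the
orthogonal group of $Q_0$ on $V_{n+1}$ is transitive on $\cH_{n+1}$. The second
inequality follows at once from Lemma~\ref{l:average}.

For the first, define an injection $\iota:V_n\to V_{n+1}$ by
$\sigma_{\iota(v)}=\sigma_v\otimes Y^{Q_0(v)}$. Its image lies on the quadric
$Q_0=0$. On a line $\ell\in\cW_n$ the form $Q_0$ is additive, so it takes the
value $1$ at no point or at two points. Hence $\iota(\ell)$ is a line of
$\cH_{n+1}$, with the same sign as $\ell$. It follows that
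$\beta(\iota(\cW_n))=\beta(\cW_n)$, and Lemma~\ref{l:average} applies again.
\qed\end{proof}

The next identity is used for both the lower and the upper bounds.

\begin{lemma}\label{l:trace}
Let $\cP$ be a set of points and $\Gamma$ the set of all lines contained in
$\cP$. For any $f:\cP\to\RR$, the Hermitian matrix
$A_f:=\sum_{v\in\cP}f(v)\sigma_v$ satisfies
\[ \Tr A_f=0,\qquad \Tr A_f^2=N\sum_{v\in\cP}f(v)^2,\qquad
   \Tr A_f^3=6N\sum_{\ell\in\Gamma}s(\ell)f(\ell). \]
\end{lemma}
\begin{proof}
The first two formulas follow from the orthogonality of the $\sigma_v$. For the
third, note that $\Tr(\sigma_u\sigma_v\sigma_w)=0$ unless $u+v+w=0$, in which
case the points $u,v,w$ are distinct. If $\langle u,v\rangle=1$, the terms
indexed by $(u,v,w)$ and $(v,u,w)$ cancel by \eqref{e:rules}. If
$\langle u,v\rangle=0$, then $\ell=\{u,v,w\}\in\Gamma$, and each of its six
orderings contributes $Ns(\ell)f(\ell)$.
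\qed\end{proof}

\subsection{Elliptic quadrics}
We need the classical bound on the skewness of a finite sample;
see~\cite{Wi}.

\begin{lemma}\label{l:skew}
Let $h\geq2$ and $\alpha\geq0$. If the real numbers $x_1,\ldots,x_h$ satisfy
$\sum x_j=0$ and $\sum x_j^2=h(h-1)\alpha^2$, then
$\sum x_j^3\leq h(h-1)(h-2)\alpha^3$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[ x_j^2=\Big(\sum_{i\neq j}x_i\Big)^2\leq(h-1)\big(h(h-1)\alpha^2-x_j^2\big), \]
whence $x_j\leq(h-1)\alpha$. Consequently,
\[ 0\geq\sum_j(x_j+\alpha)^2\big(x_j-(h-1)\alpha\big)
   =\sum_jx_j^3-(h-3)\alpha\sum_jx_j^2-h(h-1)\alpha^3, \]
which is the assertion.
\qed\end{proof}

\begin{theo}\label{t:elliptic}
For $n\geq3$ we have $\beta(\cE_n)\leq2\sqrt{N+1}/(N+2)$.
\end{theo}
\begin{proof}
Let $\cP$ be the pointset of the quadric $Q_w=0$, where $Q_0(w)=1$, and let $f$
be an assignment, restricted to $\cP$. For $v\in\cP\cup\{0\}$, the rules
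\eqref{e:rules} give
\[ (\sigma_w\sigma_v)^T=-(-1)^{Q_0(v)}\sigma_v\sigma_w
   =-(-1)^{Q_w(v)}\sigma_w\sigma_v=-\sigma_w\sigma_v. \]
Thus $\sigma_w(A_f-\lambda I)$ is skew--symmetric for every $\lambda$, and so
has even rank. As $\sigma_w$ is invertible and $N$ is even, each eigenspace of
$A_f$ has even dimension.

Put $h=N/2$ and list the eigenvalues of $A_f$ as $x_1,x_1,\ldots,x_h,x_h$.
Since $|\cP|=(h-1)(N+1)$, Lemma~\ref{l:trace} yields $\sum x_j=0$ and
$\sum x_j^2=h(h-1)(N+1)$. By Lemmas~\ref{l:trace} and~\ref{l:skew},
\[ 6N\sum_{\ell\in\cE_n}s(\ell)f(\ell)=2\sum_jx_j^3
   \leq N(h-1)(h-2)(N+1)^{3/2}. \]
By \eqref{e:count}, $6|\cE_n|=(h-1)(h+1)(h-2)(N+1)$. Hence
$\beta(\cE_n)\leq\sqrt{N+1}/(h+1)$.
\qed\end{proof}

Corollary~\ref{c:chain} and Theorem~\ref{t:elliptic} prove Main
Result~\ref{main1}.

\subsection{Small ranks}
Table~\ref{tab} shows the first values of our bounds. In each row we round up
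the bound on $d(\cE_n)$ from Theorem~\ref{t:elliptic} and then apply
Corollary~\ref{c:chain}.

\begin{table}[h]
\[\begin{array}{c|rr|rr|rr}
n & |\cE_n| & d(\cE_n)\geq & |\cW_n| & d(\cW_n)\geq & |\cH_{n+1}| & d(\cH_{n+1})\geq\\ \hline
3 & 45 & 9 & 315 & 63 & 1575 & 315\\
4 & 1071 & 291 & 5355 & 1455 & 23715 & 6444\\
5 & 19635 & 6501 & 86955 & 28791 & 365211 & 120919\\
6 & 332475 & 125624 & 1396395 & 527621 & 5720715 & 2161544
\end{array}\]
\caption{Lower bounds on the contextuality degree}\label{tab}
\end{table}

\section{Construction of sum--distinct families}\label{s:families}
Let $S_1,\ldots,S_k$ be pairwise disjoint subsets of $\FF_2^m$, each of size
$M$. We call them a \emph{sum--distinct family} with $k$ \emph{parts} if the
$\binom k2M^2$ sums
\[ x+x',\qquad x\in S_i,\quad x'\in S_j,\quad i<j, \]
are all different. Nothing is required of sums within a part. The
\emph{density} of the family is
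\[ \delta:=k^2M^2/2^{m+1}. \]
Counting the sums shows that $\delta\leq k/(k-1)$. We need families with many
parts and density close to $1$, for both parities of $m$.

\subsection{Labelling the lines of an affine space}
Let $K$ and $E$ be finite fields of characteristic $2$, and let $U$ be a
non--zero finite vector space over $K$. A \emph{$K$--line} of $U$ is a coset of
a $1$--dimensional subspace. A \emph{labelling at} $y\in U$ is a function from
the set of $K$--lines through $y$ to $E$.

The following lemma stores all the labels at a point using only one extra
coordinate in $E$. Its first two coordinates come from a device common in the
construction of covering codes; see for instance~\cite{GDT}.

\begin{lemma}\label{l:label}
There exist a finite field $F$ of characteristic $2$, a map
$\gamma_{y,w}:F\to F\times F\times E$ for each $y\in U$ and each labelling $w$
at $y$, and an additive map $\Lambda_L:F\times F\times E\to E$ for each
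$K$--line $L$, such that:
\begin{enumerate}[(1)]
\item\label{p:read} $\Lambda_L(\gamma_{y,w}(x))=w(L)$ whenever $y\in L$ and
$x\in F$;
\item\label{p:inj} if $y\neq y'$, then
$(x,x')\mapsto\gamma_{y,w}(x)+\gamma_{y',w'}(x')$ is injective, for any
labellings $w$ at $y$ and $w'$ at $y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $U=K^e$ and regard $K$ and $E$ as subfields of $\overline{\FF}_2$. Let
$\xi$ and $\eta$ be two $e$--tuples of indeterminates. To each
$1$--dimensional subspace $Kv$ of $U$ attach the rational function
\[ \mu_v=\frac{v\cdot\eta}{v\cdot\xi}. \]
These functions are linearly independent over $\overline{\FF}_2$. Indeed, their
denominators are pairwise non--proportional linear forms, so $\mu_v$ is the
only one with a pole along $v\cdot\xi=0$.

There are finitely many non--trivial $E$--linear combinations of the $\mu_v$,
and $\overline{\FF}_2$ is infinite. So we can specialise $\xi$ and $\eta$ to
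vectors over $\overline{\FF}_2$ in such a way that $v\cdot\xi\neq0$ for all
$v\neq0$ and the values $\mu_v$ are linearly independent over $E$. Let $F$ be a
finite field containing $K$, $E$ and the entries of $\xi$ and $\eta$, and let
$\tr$ be the trace from $F$ to $E$.

For a $K$--line $L$ with direction $Kv$, put $\mu_L=\mu_v$. The element
\[ \kappa_L=y\cdot\eta+\mu_L(y\cdot\xi) \]
is the same for all $y\in L$. The lines through a point $y$ have distinct
directions, so the corresponding $\mu_L$ are independent over $E$. As the trace
form is non--degenerate, for each labelling $w$ at $y$ there is
$\tau_{y,w}\in F$ with $\tr(\mu_L\tau_{y,w})=w(L)$ for all $L\ni y$. Define
\begin{align*}
 \gamma_{y,w}(x)&=\big(x,\ (y\cdot\xi)x+\tau_{y,w},\ \tr((y\cdot\eta)x)\big),\\
 \Lambda_L(z_1,z_2,z_3)&=\tr(\kappa_Lz_1+\mu_Lz_2)+z_3 .
\end{align*}
If $y\in L$, the terms containing $x$ in $\Lambda_L(\gamma_{y,w}(x))$ cancel
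and leave $\tr(\mu_L\tau_{y,w})$. This proves (\ref{p:read}).

Up to a constant, the first two coordinates of the map in (\ref{p:inj}) are
$x+x'$ and $(y\cdot\xi)x+(y'\cdot\xi)x'$. They determine $x$ and $x'$, because
$(y+y')\cdot\xi\neq0$.
\qed\end{proof}

\subsection{A tower of quadratic extensions}
Let $K_0\subset K_1\subset\cdots\subset K_r$ be the fields with
$|K_j|=2^{2^j}$. Denote by $\Nm_j$ and $\tr_j$ the norm and the trace from
$K_j$ to $K_{j-1}$. The kernel of $\tr_j$ is $K_{j-1}$, and for $z,u\in K_j$
with $u\neq0$ we have
\begin{equation}\label{e:norm}
 \Nm_j(z)+\Nm_j(z+u)=\Nm_j(u)\big(1+\tr_j(z/u)\big).
\end{equation}
Hence, once $u$ is known, the left--hand side determines the coset
$z+K_{j-1}u$. This is the standard fact that the norm is perfect nonlinear in
the sense of~\cite{Ny}.

\begin{theo}\label{t:family}
Let $r,t\geq1$. Suppose that $C,D\subseteq\FF_2^t$ both have size $M_0$ and
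that the $M_0^2$ sums of an element of $C$ and an element of $D$ are distinct.
Then, for some $m\equiv t+1\pmod2$, the space $\FF_2^m$ contains a
sum--distinct family with $k=2^{2^r}$ parts and density $M_0^2/2^t$.
\end{theo}
\begin{proof}
Put $U=K_r$ and fix a total order on $U$. Let $E_0=\FF_{2^t}$, and regard
$C=\{c_1,\ldots,c_{M_0}\}$ and $D=\{d_1,\ldots,d_{M_0}\}$ as subsets of $E_0$.
For $1\leq j\leq r$ let $E_j=K_{j-1}$. For each $0\leq j\leq r$ apply
Lemma~\ref{l:label} to $U$, with $K=K_j$ and $E=E_j$. This gives a field $F_j$
and maps $\gamma^j_{y,w}$ and $\Lambda^j_L$.

We now choose the labellings. For $j\geq1$ fix, on each $K_j$--line $L$, a
$K_j$--affine bijection $\lambda_L:L\to K_j$. Given $y\in U$ and
$1\leq p\leq M_0$, define labellings $w_0,\ldots,w_r$ at $y$ by
\[ w_0(\{y,y'\})=\begin{cases}c_p&\text{if }y<y',\\ d_p&\text{if }y>y',\end{cases}
 \qquad w_j(L)=\Nm_j(\lambda_L(y))\quad(j\geq1). \]
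Here we use that the $K_0$--lines are just the pairs of elements of $U$. For
$\mathbf x=(x_0,\ldots,x_r)\in\prod_jF_j$, put
\[ P(y,p,\mathbf x)=\big(y,\gamma^0_{y,w_0}(x_0),\ldots,\gamma^r_{y,w_r}(x_r)\big)
   \in U\times\prod_{j=0}^r(F_j\times F_j\times E_j). \]
Identify the group on the right with $\FF_2^m$. For $y\in U$, let $S_y$ be the
set of all the vectors $P(y,p,\mathbf x)$. These $k$ sets are pairwise
disjoint.

We claim that, for $y<y'$, the sum
$\Sigma=P(y,p,\mathbf x)+P(y',p',\mathbf x')$ determines all of
$y,y',p,p',\mathbf x,\mathbf x'$. Write
$\Sigma=(b,\Sigma_0,\ldots,\Sigma_r)$, so that $b=y+y'\neq0$. Let
$L_j=y+K_jb$ be the $K_j$--line through $y$ and $y'$. We recover these lines by
descending induction, starting from $L_r=U$.

Suppose that $L_j$ is known, with $j\geq1$. Put $z=\lambda_{L_j}(y)$ and
$z+u=\lambda_{L_j}(y')$. The element $u\neq0$ is the image of $b$ under the
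linear part of $\lambda_{L_j}$, so it is known. By (\ref{p:read}) of
Lemma~\ref{l:label},
\[ \Lambda^j_{L_j}(\Sigma_j)=\Nm_j(z)+\Nm_j(z+u). \]
By \eqref{e:norm}, this determines $z+K_{j-1}u=\lambda_{L_j}(L_{j-1})$, and
hence $L_{j-1}$.

We arrive at $L_0=\{y,y'\}$, which gives $y$ and $y'$. Next,
$\Lambda^0_{L_0}(\Sigma_0)=c_p+d_{p'}$ gives $p$ and $p'$. All the labellings
are now known, so $\mathbf x$ and $\mathbf x'$ are determined by (\ref{p:inj})
of Lemma~\ref{l:label}. This proves the claim.

The claim implies that each $S_y$ has exactly $M=M_0\prod_j|F_j|$ elements and
that the family is sum--distinct. Finally,
$\prod_{j=1}^r|E_j|=2^{2^r-1}=k/2$, so
\[ 2^{m+1}=2^t\,k^2\prod_{j=0}^r|F_j|^2 . \]
Both the parity of $m$ and the value of the density follow.
\qed\end{proof}

\subsection{The two parities}
\begin{co}\label{c:family}
Let $\varepsilon>0$ and $r\geq1$. Sum--distinct families in $\FF_2^m$ with
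$2^{2^r}$ parts and density at least $1-\varepsilon$ exist both for some odd
$m$ and for some even $m$.
\end{co}
\begin{proof}
To get $m$ odd, apply Theorem~\ref{t:family} with $t=2$, taking for $C$ and $D$
two distinct $1$--dimensional subspaces. The density is then $1$.

To get $m$ even, we need $t$ odd and $M_0$ close to the irrational number
$2^{t/2}$. Let $i$ be large and define $l$ by $l+1=\lfloor2^{i+1/2}\rfloor$.
Let $C_0\subseteq\FF_2^l$ be the set of the $l+1$ vectors of weight at most
$1$, and let $D_0\subseteq\FF_2^l$ be a largest code of minimum distance at
least $3$. The sums of an element of $C_0$ and an element of $D_0$ are
distinct. The same is therefore true for the subsets
\[ C=C_0\times\FF_2^{\,l-2i-1},\qquad D=D_0\times\{0\} \]
of $\FF_2^t$, where $t=2l-2i-1$ is odd. As $i\to\infty$, we have
\[ |C|=(l+1)2^{l-2i-1}\sim2^{t/2},\qquad |D|\sim\frac{2^l}{l+1}\sim2^{t/2}, \]
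the second estimate by Theorem~\ref{t:KP}. Discard elements of the larger set
until the sizes agree, and apply Theorem~\ref{t:family}.
\qed\end{proof}

\section{Kerdock sets and assignments from sum--distinct families}\label{s:kerdock}
By Lemma~\ref{l:trace}, an assignment $f$ is good when most of $\Tr A_f^2$ is
carried by one positive eigenvalue. This suggests looking for a unit vector on
which the non--trivial Pauli observables all have expectations of equal
modulus. In $\CC^N$ such vectors exist only for $n=1$ and $n=3$;
see~\cite{GR}. For our purposes it is enough to have a matrix with one
dominant eigenvalue and uniformly small Pauli coefficients.

\begin{lemma}\label{l:round}
Let $B$ be a real symmetric $N\times N$ matrix with $\Tr B=0$. Let $c>0$
satisfy $|\Tr(B\sigma_v)|\leq c$ for all $v\in V_n$. Then
\[ \beta(\cH_n)\geq\frac{N^2\,\Tr B^3}{6\,c^3\,|\cH_n|}. \]
\end{lemma}
\begin{proof}
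Let $\cP$ be the pointset of the quadric $Q_0=0$. Define $f:\cP\to[-1,1]$ by
$f(v)=\Tr(B\sigma_v)/c$. For $v\notin\cP$, the matrix $\sigma_v$ is either $I$
or skew--symmetric, so $\Tr(B\sigma_v)=0$. Expanding $B$ in the basis
$(\sigma_v)$ therefore gives $A_f=(N/c)B$. By Lemma~\ref{l:trace},
\[ \sum_{\ell\in\cH_n}s(\ell)f(\ell)=\frac{N^2\,\Tr B^3}{6c^3}. \]
The left--hand side is an affine function of each single value $f(v)$. Hence
these values can be replaced by $1$ or $-1$, one at a time, without decreasing
the sum.
\qed\end{proof}

We obtain $B$ by attaching to each element of a sum--distinct family a vector
taken from the real Kerdock line systems of~\cite{CCKS}.

\begin{theo}\label{t:assign}
Suppose that $\FF_2^m$ contains a sum--distinct family with $k\geq3$ parts and
density $\delta$. Then, for all sufficiently large $n\equiv m\pmod2$,
\[ 2^{n/2}\beta(\cH_n)\geq(2\delta)^{3/2}\Big(1-\frac1k\Big)\Big(1-\frac2k\Big)
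   \frac{N^4}{48|\cH_n|}. \]
\end{theo}
\begin{proof}
Let $S$ be the union of the parts and $M$ their common size. Take $n$ so large
that the even number $g=n-m$ satisfies $g\geq4$ and $2^{g-1}\geq kM$. Choose
distinct quadratic forms $R_x$, for $x\in S$, from the set of
Theorem~\ref{t:kerdock}. Put
\[ \varphi_x=2^{-g/2}\sum_{z\in\FF_2^g}(-1)^{R_x(z)}e_z,\qquad
   \psi_x=e_x\otimes\varphi_x\in\RR^N. \]
The vectors $\psi_x$ are orthonormal. Define
\[ B=\sum_{(x,x')}\psi_x\psi_{x'}^T, \]
where the sum is over the ordered pairs of elements of $S$ lying in different
parts. On the span of the $\psi_x$, the matrix $B$ acts as the adjacency matrix
of a complete $k$--partite graph, and it vanishes on the orthogonal complement.
Thus $B$ is symmetric, $\Tr B=0$ and
\[ \Tr B^3=k(k-1)(k-2)M^3 . \]

Now let $v\in V_n$, and write
$\sigma_v=\sigma_{(a,b)}\otimes\sigma_{(a',b')}$, where the factors act on $m$
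and $g$ qubits respectively. Then
\[ \Tr(B\sigma_v)=\sum_{(x,x')}\big(e_{x'}^T\sigma_{(a,b)}e_x\big)
   \big(\varphi_{x'}^T\sigma_{(a',b')}\varphi_x\big). \]
By \eqref{e:action}, the first factor has modulus $1$ if $x+x'=a$, and is $0$
otherwise. Since the family is sum--distinct, at most two ordered pairs
contribute. The second factor has modulus
\[ 2^{-g}\Big|\sum_{z\in\FF_2^g}(-1)^{R_x(z)+R_{x'}(z+a')+b'\cdot z}\Big|=2^{-g/2}, \]
because the exponent differs from $R_x(z)+R_{x'}(z)$ by an affine function of
$z$. So Lemma~\ref{l:round} applies with $c=2^{1-g/2}$. As
$c^{-3}=\frac18N^{3/2}2^{-3m/2}$, we get
\[ \beta(\cH_n)\geq\frac{N^{7/2}}{48|\cH_n|}\cdot
   \frac{k(k-1)(k-2)M^3}{2^{3m/2}}. \]
The statement follows, since $k^3M^32^{-3m/2}=(2\delta)^{3/2}$.
\qed\end{proof}

\begin{co}\label{c:liminf}
We have $\liminf_{n\to\infty}2^{n/2}\beta(\cH_n)\geq2\sqrt2$.
\end{co}
\begin{proof}
By \eqref{e:count}, $N^4/(48|\cH_n|)\to1$. Fix $0<\varepsilon<1$ and
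$k=2^{2^r}$, and apply Theorem~\ref{t:assign} to the two families of
Corollary~\ref{c:family}. Together they cover all large $n$. So the lower limit
is at least $(2-2\varepsilon)^{3/2}(1-1/k)(1-2/k)$. Now let $\varepsilon\to0$
and $r\to\infty$.
\qed\end{proof}

Corollary~\ref{c:liminf} and Main Result~\ref{main1} give
\[ 2-o(1)\leq2^{n/2}\beta(\cH_{n+1})\leq2^{n/2}\beta(\cW_n)
   \leq2^{n/2}\beta(\cE_n)\leq2+o(1). \]
This proves the three limits of Main Result~\ref{main2}. The formulas for the
degrees follow from \eqref{e:count} and \eqref{e:bias}. Main Result~\ref{main3}
is an immediate consequence, as the right--hand side of \eqref{e:cabello} is
$\beta(\Gamma)|\Gamma|$.

We close by comparing this with the constant assignment $f=1$, which violates
exactly the negative lines of $\cW_n$. For it, $A_f+I=(I+X+Y+Z)^{\otimes n}$,
and the first three powers of $I+X+Y+Z$ have traces $2$, $8$ and $20$. By
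Lemma~\ref{l:trace},
\[ \sum_{\ell\in\cW_n}s(\ell)=\frac{10^n-3\cdot4^n+2}{6}. \]
The optimal value is $(\frac16+o(1))(8\sqrt2)^n$, and $8\sqrt2>11$. Hence
counting negative lines underestimates the noncontextual bound by a factor
which is exponential in $n$.

\end{document}
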